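\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kk}{\mathfrak K}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The maximal Calder\'on commutator]{A short proof of the weighted estimates for the maximal higher order Calder\'on commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's weighted multilinear estimates for the maximal higher order Calder\'on commutator in dimension $d\ge2$, endpoints included. All of them follow from one unweighted pointwise bound for the sharp maximal function. For commutators of order at least two, the range of exponents originally stated is too large. We prove the estimates for every choice of exponents in that range for which they are true, and give a counterexample for every other choice.
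\end{abstract}

\maketitle

\section{Introduction}

In \cite{Lai20}, Lai studied the maximal higher order Calder\'on commutator on products of weighted Lebesgue spaces. Our aim is to give a simpler proof of his main theorem. That theorem is false as stated for some exponents, so we also determine exactly for which exponents it holds.

Let $d\ge2$ and $n\ge1$. Let $K$ be a kernel on $\R^d\setminus\{0\}$ such that, for some $0<\delta\le1$,
\begin{gather}
|K(x)|\lc|x|^{-d},\label{e:size}\\
\int_{a<|x|<b}K(x)(x/|x|)^\alpha\,dx=0\qquad(0<a<b<\infty,\ |\alpha|=n),\label{e:canc}\\
|K(x-y)-K(x)|\lc|y|^\delta|x|^{-d-\delta}\qquad(|x|>2|y|).\label{e:reg}
\end{gather}
Given symbols $A_1,\dots,A_n\in W^{1,1}_{\rm loc}(\R^d)$, put
\[
\Kk(x,y)=K(x-y)\prod_{i=1}^n\frac{A_i(x)-A_i(y)}{|x-y|}.
\]
The truncated commutators and the maximal commutator are
\[
\Cc_\eps[\nabla A_1,\dots,\nabla A_n,f](x)=\int_{|x-y|\ge\eps}\Kk(x,y)f(y)\,dy,
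\qquad \Cc_*=\sup_{\eps>0}|\Cc_\eps|.
\]
We write $\Cc_\eps f$ and $\Cc_*f$ when the symbols are understood.

These operators go back to A.~P.~Calder\'on \cite{Cal65}. On the line they can be treated as multilinear singular integrals with non-smooth kernels. In this way Duong, Grafakos and Yan \cite{DGY10} obtained the endpoint estimate for all $n$, and weighted bounds for $\Cc_*$ followed in \cite{DGGLY09,GLY11}. In higher dimensions, C.~P.~Calder\'on \cite{CCal75,CCal79} proved estimates with target exponent below $1$ for $n=1$. Lai treated all orders, first for the principal value without weights \cite{Lai17} and then for $\Cc_*$ with weights \cite{Lai20}. For recent weighted results with rough kernels and Lipschitz symbols, see \cite{CW26}.

Let $1\le q_1,\dots,q_n,p\le\infty$ and $\frac1r=\sum_{i=1}^n\frac1{q_i}+\frac1p$. The estimates in question are
\begin{align}
\|\Cc_*f\|_{L^r(w)}&\lc\Big(\prod_{i=1}^n\|\nabla A_i\|_{L^{q_i}(w)}\Big)\|f\|_{L^p(w)},\label{e:strong}\\
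\|\Cc_*f\|_{L^{r,\infty}(w)}&\lc\Big(\prod_{q_i\ne d}\|\nabla A_i\|_{L^{q_i}(w)}\Big)\Big(\prod_{q_i=d}\|\nabla A_i\|_{L^{d,1}(w)}\Big)\|f\|_{L^p(w)}.\label{e:weak}
\end{align}
Their validity depends on the number
\[
\sigma=\frac1p+\sum_{i=1}^n\Big(\frac1{\min\{q_i,d\}}-\frac1d\Big)
=\frac1r-\sum_{i=1}^n\min\Big\{\frac1{q_i},\frac1d\Big\}.
\]

\begin{theorem}\label{t:main}
Let $K$ satisfy \eqref{e:size}--\eqref{e:reg}, let $r<\infty$, and let
\[
w\in\Big(\bigcap_{i=1}^nA_{\max\{q_i/d,1\}}(\R^d)\Big)\cap A_p(\R^d).
\]

{\rm(i)} If $\sigma<1$ and every $q_i>1$, then \eqref{e:strong} holds.

{\rm(ii)} If $\sigma\le1$, then \eqref{e:weak} holds. In particular, for $w\in A_1(\R^d)$,
\begin{equation}\label{e:end}
\|\Cc_*f\|_{L^{\frac d{d+n},\infty}(w)}\lc\Big(\prod_{i=1}^n\|\nabla A_i\|_{L^{d,1}(w)}\Big)\|f\|_{L^1(w)}.
\end{equation}

{\rm(iii)} Take $K(x)=x_1^{n+1}|x|^{-d-n-1}$ and $w=1$. Then \eqref{e:strong} fails whenever $\sigma\ge1$, and \eqref{e:weak} fails whenever $\sigma>1$, even for $A_i,f\in C_c^\infty(\R^d)$.
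\end{theorem}

\begin{remark}
For the same kernels and weights, \cite[Theorem 1.1]{Lai20} asserts \eqref{e:strong} when $\frac d{d+n}<r<\infty$ and $q_1,\dots,q_n,p>1$. It asserts \eqref{e:weak} for the remaining exponents with $\frac d{d+n}\le r<\infty$.
\begin{enumerate}[(a)]
\item If all $q_i\le d$, then $\sigma=\frac1r-\frac nd$. If all $q_i\ge d$, then $\sigma=\frac1p$. In both situations Theorem \ref{t:main} gives Lai's statement in full. This includes the whole case $n=1$ and the endpoint \eqref{e:end}.
\item If $q_i<d<q_j$ for some $i,j$, that statement can fail. For example, $d=n=2$, $q_1=\infty$, $q_2=p=\frac65$ gives $r=\frac35>\frac d{d+n}$, but $\sigma=\frac76$. The gap is in Step 13 of the proof of \cite[Proposition 3.6]{Lai20}. An auxiliary exponent $q$ is claimed there to be at least $1$, and $1/q$ can equal $\sigma$. The same correction is needed in \cite[Theorem 1.1]{Lai17}. (We quote the arXiv versions of both papers.)
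\item For each choice of exponents, the assertion of \cite{Lai20} is either proved by (i) and (ii) or disproved by (iii).
\end{enumerate}
\end{remark}

We keep the basic device of \cite{CCal75,CCal79,Lai17,Lai20}: replace the symbols by Lipschitz functions that agree with them off an exceptional set, and sum the error over Whitney cubes. In \cite{Lai20} this is done globally and in the presence of the weight. That proof uses five kinds of exceptional sets, a Calder\'on--Zygmund decomposition of the gradients, a weighted Sobolev inequality and interpolation. It also needs a separate argument for $p=\infty$, which rests on \cite{Lai17} and hence on the theorem of Seeger, Smart and Street \cite{SSS19}.

Here the device is used once, on a single ball and with Lebesgue measure, to bound the oscillation of $\Cc_*f$. The exceptional set is a level set of maximal functions, as in the Lipschitz truncation of Acerbi and Fusco \cite{AF84}. The result is a pointwise bound for the sharp function of a small power of $\Cc_*f$ by a product of maximal functions. All the strong and weak type estimates then follow from the inequalities of Fefferman--Stein and H\"older. The only fact about commutators that we assume is the classical $L^2$ bound for Lipschitz symbols, which \cite{Lai20} also assumes.

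Taking the sharp function of a small power is a standard method; see \cite{AP94,LOPTT09}. The closest earlier uses known to us are \cite[Lemma 2.8]{CH18}, for a related commutator on the line, and \cite[Proposition 3.2]{Lai20}, for the principal value with $p=\infty$ and all $q_i>d$. Both take unweighted multilinear estimates for the commutator as an input.

Section \ref{s:pre} collects the tools. In Section \ref{s:proof} we prove the sharp function estimate, deduce (i) and (ii), and give the example for (iii).

\medskip
\textbf{Notation}. We write $X\lc Y$ if $X\le CY$, where $C$ depends only on $d$, $n$, the exponents, the weight and the constants of $K$. Balls are open, $aB$ is the concentric dilate of $B$, and $h_B$ is the mean of $h$ on $B$. We set $\av h_{t,B}=(|B|^{-1}\int_B|h|^t)^{1/t}$, with the essential supremum if $t=\infty$. Also $\|h\|_{L^{d,1}(w)}=\int_0^\infty w(\{|h|>\tau\})^{1/d}\,d\tau$ and $L^{\infty,\infty}(w)=L^\infty(w)=L^\infty$. The standard facts that we use about Lorentz spaces and the Muckenhoupt classes $A_p(\R^d)$ are in \cite{Gra14}. Each symbol $A$ is modified on a null set so that $A(z)=\lim_{\rho\to0}A_{B(z,\rho)}$ wherever this limit exists.

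\section{Some Preliminary Lemmas}\label{s:pre}

The first two lemmas are classical.

\begin{lemma}\label{l:lip}
If $A_1,\dots,A_n$ are Lipschitz, then
\[
\|\Cc_*f\|_{L^{1,\infty}}\lc\Big(\prod_{i=1}^n\|\nabla A_i\|_{L^\infty}\Big)\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Suppose that $k$ satisfies \eqref{e:size} and \eqref{e:reg} and has integral zero on every annulus centered at $0$. Christ and Journ\'e \cite{CJ87} proved that
\[
k(x-y)\prod_{i=1}^n\int_0^1a_i(sx+(1-s)y)\,ds
\]
is the kernel of an operator on $L^2$ of norm $\lc\prod_i\|a_i\|_{L^\infty}$. By the fundamental theorem of calculus, $\Kk$ is a finite sum of such kernels, with $k(x)=K(x)(x/|x|)^\alpha$, $|\alpha|=n$, and $a_i$ a partial derivative of $A_i$. Moreover, $\Kk$ satisfies the standard size and $\delta$-H\"older estimates in both variables, with constant $\lc\prod_i\|\nabla A_i\|_{L^\infty}$. So $\Cc_*$ is the maximal truncation of a Calder\'on--Zygmund operator, and is of weak type $(1,1)$ by \cite[Theorem 5.14]{Duo01}.
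\end{proof}

Let $M^\sharp h(x)=\sup_{R>0}\inf_c\av{h-c}_{1,B(x,R)}$. This is pointwise comparable to the usual sharp maximal function.

\begin{lemma}[Fefferman--Stein inequality; see {\cite[Section 2]{LOPTT09}}]\label{l:fs}
Let $1<s<\infty$ and $w\in A_s(\R^d)$, and let $Y$ be $L^s(w)$ or $L^{s,\infty}(w)$. Then $\|h\|_Y\lc\|M^\sharp h\|_Y$ for every $h\in Y$.
\end{lemma}

The usual hypothesis is $Mh\in Y$, where $M$ is the Hardy--Littlewood maximal operator. It is equivalent to $h\in Y$, since $M$ is bounded on $Y$.

\begin{definition}
For $1\le t\le\infty$, let $M_th(x)=\sup_{B\ni x}\av h_{t,B}$. For $1\le t\le d$, let $\Lambda_th(x)=\sup_{B\ni x}[h]_{t,B}$, where
\[
[h]_{t,B}=\av h_{t,B}\quad(t<d),\qquad
[h]_{d,B}=\int_0^\infty\Big(\frac{|B\cap\{|h|>\tau\}|}{|B|}\Big)^{1/d}d\tau .
\]
\end{definition}

These maximal functions are lower semicontinuous, and $\Lambda_t=M_t$ for $t<d$. The operator $\Lambda_d$ and its weak type bound come from Stein \cite{Ste81}; the weighted version appears in \cite{Lai20}. We include the proof.

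\begin{lemma}\label{l:max}
{\rm(a)} Let $1\le t<q\le\infty$ and $w\in A_{q/t}(\R^d)$. Then $M_t$ is bounded on $L^q(w)$, and so is $\Lambda_t$ if $t\le d$.

{\rm(b)} Let $w\in A_1(\R^d)$. Then $M_t:L^t(w)\to L^{t,\infty}(w)$ for $1\le t\le\infty$, and $\Lambda_d:L^{d,1}(w)\to L^{d,\infty}(w)$.
\end{lemma}

\begin{proof}
The $L^\infty$ bounds are trivial, and the other bounds for $M_t$ are Muckenhoupt's theorem applied to $|h|^t$. It remains to treat $\Lambda_d$. In (a), the openness of the Muckenhoupt classes gives $s\in(d,q)$ with $w\in A_{q/s}(\R^d)$. By Chebyshev's inequality,
\[
[h]_{d,B}\le\int_0^\infty\min\{1,\av h_{s,B}/\tau\}^{s/d}\,d\tau\lc\av h_{s,B},
\]
so $\Lambda_dh\lc M_sh$. In (b), we have $\Lambda_dh\le\int_0^\infty M_d\chi_{\{|h|>\tau\}}\,d\tau$. The space $L^{d,\infty}(w)$ is normable because $d>1$. Minkowski's inequality and the bound for $M_d$ therefore give $\|\Lambda_dh\|_{L^{d,\infty}(w)}\lc\int_0^\infty w(\{|h|>\tau\})^{1/d}\,d\tau$.
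\end{proof}

Next is the Sobolev--Poincar\'e inequality with the mean replaced by the value at the center. For $t<d$ this form was used in \cite{CCal79}.

\begin{lemma}\label{l:sob}
Let $1\le t\le d$, $\frac1{t^*}=\frac1t-\frac1d$ and $A\in W^{1,1}_{\rm loc}(\R^d)$. If $\Lambda_t(\nabla A)(z)<\infty$ and $B=B(z,R)$, then
\begin{equation}\label{e:sob}
R^{-1}\av{A-A(z)}_{t^*,B}\lc\sum_{j\ge0}2^{-j}[\nabla A]_{t,2^{-j}B}\le2\Lambda_t(\nabla A)(z).
\end{equation}
Moreover, for $x\ne z$,
\begin{equation}\label{e:lip}
|A(x)-A(z)|\lc|x-z|\big(\Lambda_t(\nabla A)(x)+\Lambda_t(\nabla A)(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
On every ball $B$ of radius $R$,
\begin{equation}\label{e:poin}
\av{A-A_B}_{t^*,B}\lc R\,[\nabla A]_{t,B}.
\end{equation}
For $t<d$ this is the Sobolev--Poincar\'e inequality \cite[Section 4.5.2]{EG92}. For $t=d$ we use the potential estimate \cite[Lemma 7.16]{GT83}, which is the first inequality below, and the bound $\int_E|y-u|^{1-d}\,du\lc|E|^{1/d}$. For almost every $y\in B$ they give
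\[
|A(y)-A_B|\lc\int_B\frac{|\nabla A(u)|}{|y-u|^{d-1}}\,du\lc\int_0^\infty|B\cap\{|\nabla A|>\tau\}|^{1/d}\,d\tau,
\]
which is \eqref{e:poin}.

By \eqref{e:poin}, $|A_{aB}-A_B|\lc R\,[\nabla A]_{t,B}$ for $\frac12\le a\le1$. Apply this to each ball $2^{-j}B(z,R)$ and sum. We find that $A_{B(z,\rho)}$ converges as $\rho\to0$, and that $|A(z)-A_B|\lc R\sum_j2^{-j}[\nabla A]_{t,2^{-j}B}$. Together with \eqref{e:poin}, this proves \eqref{e:sob}.

For \eqref{e:lip}, let $R=|x-z|$. Average the inequality $|A(x)-A(z)|\le|A(y)-A(x)|+|A(y)-A(z)|$ over $y\in B(x,R)\subset B(z,2R)$, and use \eqref{e:sob}.
\end{proof}

We call $(t_0,t_1,\dots,t_n)\in[1,\infty]\times[1,d]^n$ \emph{admissible} if
\begin{equation}\label{e:adm}
\frac1{t_0}+\sum_{i=1}^n\Big(\frac1{t_i}-\frac1d\Big)\le1 .
\end{equation}
This condition enters only through the next lemma. For $N\ge0$, put
\[
P_{z,N}(y)=|f(y)|\prod_{i=1}^n\Big(N+\frac{|A_i(y)-A_i(z)|}{|y-z|}\Big).
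\]

\begin{lemma}\label{l:ann}
Let $(t_0,\dots,t_n)$ be admissible, let every $\Lambda_{t_i}(\nabla A_i)(z)$ be finite, and let $B=B(z,5R)$. Then
\begin{align*}
\frac1{R^d}\int_{R\le|y-z|\le5R}P_{z,N}(y)\,dy
&\lc\av f_{t_0,B}\prod_{i=1}^n\Big(N+\sum_{j\ge0}2^{-j}[\nabla A_i]_{t_i,2^{-j}B}\Big)\\
&\lc M_{t_0}f(z)\prod_{i=1}^n\big(N+\Lambda_{t_i}(\nabla A_i)(z)\big).
\end{align*}
\end{lemma}

\begin{proof}
Replace $|y-z|$ by $R$ in $P_{z,N}$. By \eqref{e:adm}, H\"older's inequality applies on $B$ with exponents $t_0,t_1^*,\dots,t_n^*$. Then use \eqref{e:sob}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The sharp function estimate}

Fix an admissible tuple $(t_0,\dots,t_n)$. Assume that the $n+1$ functions
\begin{equation}\label{e:maxfns}
M_{t_0}f,\quad\Lambda_{t_1}(\nabla A_1),\quad\dots,\quad\Lambda_{t_n}(\nabla A_n)
\end{equation}
are finite almost everywhere, and let $G$ be their product.

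\begin{prop}\label{p:sharp}
If $f$ has compact support and $0<\eta<\frac1{n+1}$, then
\[
M^\sharp\big((\Cc_*f)^\eta\big)\lc G^\eta\quad\text{almost everywhere.}
\]
\end{prop}

\begin{proof}
We estimate the oscillation on a ball at whose center the functions \eqref{e:maxfns} are finite. Replacing $K$ by $R^dK(R\,\cdot)$ preserves \eqref{e:size}--\eqref{e:reg}, so after a translation and a dilation the ball is $B(0,1)$. If one of the functions \eqref{e:maxfns} vanishes at $0$, then $\Cc_*f=0$. Otherwise, by homogeneity, we may assume that they all equal $1$ at $0$.

Let $f_1=f\chi_{B(0,4)}$, $f_2=f-f_1$ and $c=\Cc_*f_2(0)$. Since $f$ has compact support, $c$ is finite by Lemma \ref{l:ann}. We shall show that
\begin{equation}\label{e:goal}
\big|\{x\in B(0,1):|\Cc_*f(x)-c|>CN^{n+1}\}\big|\lc N^{-1}\qquad\text{for all }N>2^d.
\end{equation}
As $\eta(n+1)<1$, this gives $\int_{B(0,1)}|\Cc_*f-c|^\eta\lc1$. The proposition follows, because $|a^\eta-c^\eta|\le|a-c|^\eta$ for $a\ge0$.

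We use twice the following consequence of telescoping: if $|u_i|\lc U_i$ and $|v_i-u_i|\lc\theta U_i$, where $\theta\le1$, then
\begin{equation}\label{e:prod}
\Big|\prod_{i=1}^nv_i-\prod_{i=1}^nu_i\Big|\lc\theta\prod_{i=1}^nU_i .
\end{equation}

\subsubsection*{Step 1: The exceptional set}
Let $F$ be the set where all the functions \eqref{e:maxfns} are at most $N$. It is closed and contains $0$. By \eqref{e:lip}, each $A_i$ is $CN$-Lipschitz on $F$. By Lemma \ref{l:ann},
\begin{equation}\label{e:key}
\int_{R\le|y-z|\le5R}P_{z,N}(y)\,dy\lc N^{n+1}R^d\qquad(z\in F,\ R>0).
\end{equation}
We also have
\begin{equation}\label{e:small}
|B(0,8)\setminus F|\lc N^{-1}.
\end{equation}
Indeed, let $B$ be a ball meeting $B(0,8)$. If its radius is at least $8$, then $0\in2B$, so the averages over $B$ that define \eqref{e:maxfns} are at most $2^d<N$. Otherwise $B\subset B(0,24)$. Thus the set in \eqref{e:small} does not change if $f$ and the $\nabla A_i$ are multiplied by $\chi_{B(0,24)}$ in \eqref{e:maxfns}. By the normalization, these truncated functions have norm $\lc1$ in $L^{t_0}$ and in $L^{t_i}$ (in $L^{d,1}$ if $t_i=d$), respectively. Lemma \ref{l:max}(b) with $w=1$ now gives \eqref{e:small}. If $t_0=\infty$, then $M_{t_0}f\equiv1$ contributes nothing.

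\subsubsection*{Step 2: Estimate related to $f_2$}
Let $x\in F\cap B(0,1)$ and $|y|\ge4$. Put
\[
u_i=\frac{A_i(0)-A_i(y)}{|y|},\qquad v_i=\frac{A_i(x)-A_i(y)}{|x-y|}.
\]
Since $|A_i(x)-A_i(0)|\lc N$, we have $|v_i-u_i|\lc|y|^{-1}(N+|u_i|)$. By \eqref{e:prod}, \eqref{e:size} and \eqref{e:reg},
\[
|\Kk(x,y)-\Kk(0,y)|\,|f(y)|\lc\frac{P_{0,N}(y)}{|y|^{d+\delta}},\qquad
|\Kk(0,y)f(y)|\lc\frac{P_{0,N}(y)}{|y|^d}.
\]
If exactly one of the conditions $|x-y|\ge\eps$ and $|y|\ge\eps$ holds, then $\eps/2\le|y|\le2\eps$. Hence
\[
|\Cc_\eps f_2(x)-\Cc_\eps f_2(0)|\lc\int_{|y|\ge4}\frac{P_{0,N}(y)}{|y|^{d+\delta}}\,dy+\int_{\eps/2\le|y|\le2\eps}\frac{P_{0,N}(y)}{|y|^d}\,dy .
\]
By \eqref{e:key} with $z=0$, both integrals are $\lc N^{n+1}$, uniformly in $\eps$. Therefore
\begin{equation}\label{e:far}
|\Cc_*f_2(x)-c|\lc N^{n+1}\qquad(x\in F\cap B(0,1)).
\end{equation}

\subsubsection*{Step 3: Estimate related to $f_1$}
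Extend $A_i|_F$ to a $CN$-Lipschitz function $\tilde A_i$ on $\R^d$. Let $\tilde\Kk$ and $\tilde\Cc_*$ be the kernel and the maximal commutator with symbols $\tilde A_i$. Then
\begin{equation}\label{e:near}
\Cc_*f_1\le\tilde\Cc_*f_1+E,\qquad E(x)=\int|\Kk(x,y)-\tilde\Kk(x,y)|\,|f_1(y)|\,dy .
\end{equation}
The two kernels agree when $x,y\in F$.

Decompose $\R^d\setminus F$ into Whitney cubes $Q$ \cite[Chapter VI]{Ste70}. Their interiors are disjoint, and their diameters $R_Q$ satisfy $R_Q\le\operatorname{dist}(Q,F)\le4R_Q$. Let $z_Q$ be a point of $F$ nearest to $Q$. For $x\in F$ and $y\in Q$, we have $|x-y|\ge R_Q$ and $R_Q\le|y-z_Q|\le5R_Q$. Also $\tilde A_i(x)=A_i(x)$, and
\[
|\tilde A_i(y)-A_i(y)|\le CN|y-z_Q|+|A_i(y)-A_i(z_Q)|
\]
because $\tilde A_i(z_Q)=A_i(z_Q)$. Apply \eqref{e:prod} to the difference quotients of $\tilde A_i$ and $A_i$ at $(x,y)$, with $\theta=R_Q/|x-y|$. This gives
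\[
|\Kk(x,y)-\tilde\Kk(x,y)|\,|f(y)|\lc\frac{R_Q}{|x-y|^{d+1}}\,P_{z_Q,N}(y).
\]
Only cubes meeting $B(0,4)$ contribute to $E$. Since $0\in F$, they have $R_Q<4$ and so lie in $B(0,8)$. We integrate first in $x$, over $|x-y|\ge R_Q$, and then use \eqref{e:key} and \eqref{e:small}:
\begin{equation}\label{e:err}
\int_FE\lc\sum_{Q\subset B(0,8)}\int_QP_{z_Q,N}\lc N^{n+1}\sum_{Q\subset B(0,8)}|Q|\lc N^n .
\end{equation}

\subsubsection*{Step 4: Conclusion}
By \eqref{e:far} and \eqref{e:near},
\[
|\Cc_*f-c|\le\tilde\Cc_*f_1+E+CN^{n+1}\quad\text{on }F\cap B(0,1).
\]
Since $\|f_1\|_{L^1}\lc1$, Lemma \ref{l:lip} gives $|\{\tilde\Cc_*f_1>N^{n+1}\}|\lc N^{-1}$. By \eqref{e:err}, $|F\cap\{E>N^{n+1}\}|\lc N^{-1}$. These two bounds and \eqref{e:small} prove \eqref{e:goal}.
\end{proof}

\subsection{Weighted control by maximal functions}

\begin{prop}\label{p:norm}
Let $(t_0,\dots,t_n)$ be admissible, $w\in A_\infty(\R^d)$ and $r<\infty$. Then
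\[
\|\Cc_*f\|_{L^r(w)}\lc\|M_{t_0}f\|_{L^p(w)}\prod_{i=1}^n\|\Lambda_{t_i}(\nabla A_i)\|_{L^{q_i}(w)}
\]
whenever the norms on the right are finite. The same holds with $L^{r,\infty}$, $L^{p,\infty}$, $L^{q_i,\infty}$ in place of $L^r$, $L^p$, $L^{q_i}$. In both cases, for almost every $x$, all the integrals $\Cc_\eps f(x)$ converge absolutely.
\end{prop}

\begin{proof}
Let $X$ be $L^r(w)$ or $L^{r,\infty}(w)$, as appropriate. By H\"older's inequality for Lebesgue or weak Lebesgue spaces, $\|G\|_X$ is controlled by the right side. So it is enough to prove $\|\Cc_*f\|_X\lc\|G\|_X$.

First let $f$ be supported in $B(0,\rho)$. Choose $0<\eta<\frac1{n+1}$ so small that $s=r/\eta>1$ and $w\in A_s(\R^d)$. Let $Y$ be $L^s(w)$ or $L^{s,\infty}(w)$, according to $X$, and put $h_k=\min\{(\Cc_*f)^\eta,k\}$. Lemma \ref{l:ann}, with $z=x$, $R=|x|/2$ and $N=0$, shows that $\Cc_*f(x)\lc G(x)$ for almost every $|x|\ge2\rho$. Hence $h_k\in Y$. Lemma \ref{l:fs} and Proposition \ref{p:sharp} give
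\[
\|h_k\|_Y\lc\|M^\sharp h_k\|_Y\le\big\|M^\sharp\big((\Cc_*f)^\eta\big)\big\|_Y\lc\|G\|_X^\eta .
\]
Now let $k\to\infty$.

For general $f$, absolute convergence gives $\Cc_*f\le\liminf_{k}\Cc_*(f\chi_{B(0,k)})$, and Fatou's lemma completes the proof. To verify the convergence, fix a point $x$ at which the functions \eqref{e:maxfns} are finite. Since $r<\infty$, one of $q_1,\dots,q_n,p$ is finite. Suppose that $q_i<\infty$. As $\Lambda_{t_i}(\nabla A_i)\ge[\nabla A_i]_{t_i,B}$ on $B$, we have $[\nabla A_i]_{t_i,B}=O(w(B)^{-1/q_i})$. For an $A_\infty$ weight, $w(B(x,R))$ grows at least like a positive power of $R$ as $R\to\infty$. Thus, for some $0<\gamma<1$,
\[
[\nabla A_i]_{t_i,B(x,R)}=O(R^{-\gamma})\qquad(0<R<\infty),
\]
with a constant depending on $x$ and the functions. If $p<\infty$, the same holds for $\av f_{t_0,B(x,R)}$. In either case, the first inequality of Lemma \ref{l:ann} with $N=0$ gives
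\[
\int_{R\le|x-y|\le5R}|\Kk(x,y)f(y)|\,dy=O(R^{-\gamma}).
\]
This is summable over $R=5^j\eps$, $j\ge0$.
\end{proof}

To prove (i) and (ii), it remains to choose $t_0,\dots,t_n$.

\subsection{Case: every $q_i$ exceeds $d$}

Take $t_0=1$ and $t_1=\dots=t_n=d$, which is admissible. Since $w\in A_{q_i/d}(\R^d)$, Lemma \ref{l:max} shows that $\Lambda_d$ is bounded on $L^{q_i}(w)$. Since $w\in A_p(\R^d)$, the operator $M_1$ maps $L^p(w)$ to $L^{p,\infty}(w)$, and to $L^p(w)$ if $\sigma=1/p<1$. Proposition \ref{p:norm} gives (i) and (ii).

\subsection{Case: some $q_i$ is at most $d$}

Now $w\in A_1(\R^d)$. For (ii), take $t_0=p$ and $t_i=\min\{q_i,d\}$. Condition \eqref{e:adm} is then exactly $\sigma\le1$, and \eqref{e:weak} follows from Lemma \ref{l:max} and the weak form of Proposition \ref{p:norm}.

In (i) we have $\sigma<1$, and in particular $p>1$. Also $\min\{q_i,d\}>1$. So there is an admissible tuple with $t_0<p$ and $t_i<\min\{q_i,d\}$ for all $i$. Then \eqref{e:strong} follows from Lemma \ref{l:max}(a) and the strong form of Proposition \ref{p:norm}.

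\subsection{The counterexample}

We prove (iii). The kernel $K(x)=x_1^{n+1}|x|^{-d-n-1}$ is smooth away from $0$ and homogeneous of degree $-d$, and $K(x)x^\alpha$ is odd when $|\alpha|=n$. Thus it satisfies \eqref{e:size}--\eqref{e:reg}.

Fix a nonzero $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$. For $L\ge8$, choose $\psi\in C_c^\infty((1,2L))$ with $0\le\psi\le1$ and $\psi=1$ on $[2,L]$. Define functions in $C_c^\infty(\R^d)$ by
\[
f=\phi,\qquad A_i=\phi\quad(q_i<d),\qquad A_i(x)=\int_{|x|}^\infty\psi(s)s^{-d/q_i}\,ds\quad(q_i\ge d).
\]
For $q_i\ge d$ we have $|\nabla A_i(x)|\le|x|^{-d/q_i}\chi_{\{1<|x|<2L\}}$. Hence $\|\nabla A_i\|_{L^{q_i}}\lc(\log L)^{1/q_i}$, and $\|\nabla A_i\|_{L^{d,1}}\lc\log L$ if $q_i=d$. Since $\sum_{q_i\ge d}1/q_i\le1/r-\sigma$, the right side of \eqref{e:strong} is $O((\log L)^{1/r-\sigma})$. The right side of \eqref{e:weak} is $O((\log L)^n)$.

Let $4\le|x|\le L$, $x_1\ge|x|/2$ and $|y|<1$. Then $K(x-y)\gtrsim|x|^{-d}$. If $q_i<d$, then $A_i(y)-A_i(x)=\phi(y)$. If $q_i\ge d$, then
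\[
A_i(y)-A_i(x)\ge\int_{|x|/2}^{|x|}s^{-d/q_i}\,ds\ge\tfrac12|x|^{1-d/q_i}.
\]
So the integrand of $\Cc_1f(x)$ has constant sign, and for these $x$,
\[
\Cc_*f(x)\ge|\Cc_1f(x)|\gtrsim|x|^{-d-\sum_i\min\{d/q_i,1\}}=|x|^{d(\sigma-1)-d/r}.
\]

If $\sigma>1$, the points with $|x|\ge L/2$ give $\|\Cc_*f\|_{L^{r,\infty}}\gtrsim L^{d(\sigma-1)}$. Both \eqref{e:strong} and \eqref{e:weak} then fail as $L\to\infty$. If $\sigma=1$, then $\|\Cc_*f\|_{L^r}\gtrsim(\log L)^{1/r}$, and \eqref{e:strong} fails. This completes the proof of Theorem \ref{t:main}. \qed

\begin{remark}
At the points $x$ used above, $\Cc_\eps f(x)$ is the same for all $\eps\le1$. The example therefore applies to the principal value commutator as well.
\end{remark}

\end{document}
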